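\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbV}{\mathbb V}
\newcommand{\calB}{\mathcal B}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\calS}{\mathcal S}
\newcommand{\calV}{\mathcal V}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfc}{\mathbf c}
\newcommand{\bfm}{\mathbf m}
\newcommand{\sfJ}{\mathsf J}
\newcommand{\frakb}{\mathfrak b}
\newcommand{\ii}{\mathrm i}
\newcommand{\pa}{\partial}
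\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A short proof for the hard phase model]{A short proof of well-posedness for the free boundary hard phase model in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao and Shahshahani proved that Einstein's equations coupled to a body of hard phase fluid, surrounded by vacuum, are locally well posed in Sobolev spaces. We give a shorter, self-contained proof, in the same gauge and with the same regularity. The geometry is evolved by requiring that the two duals of the Weyl tensor agree. This is a first order equation for the connection whose spatial part is the Euclidean curl. The fluid is evolved by one system of wave equations, obtained by pairing the fluid equations with the gradient of a test function. A contraction solves these two equations, and a single $L^2$ estimate gives back the original system.
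\end{abstract}
\maketitle

\section{Introduction}
A body of ideal fluid which fills a region $\Omega$ of a spacetime with metric $g$, and is surrounded by vacuum, is governed by
\begin{equation}\label{eq:EE}
\Ric-\tfrac12(\tr_g\Ric)g=\chi_\Omega T,\qquad\quad \nabla_\mu T^{\mu\nu}=0,\quad\nabla_\mu I^\mu=0\quad\text{in }\Omega,
\end{equation}
where $T$ is the energy momentum tensor and $I$ the particle current. In the \emph{hard phase} model \cite{Ch} the flow is irrotational and sound travels at the speed of light. The fluid is then described by a future timelike vectorfield $V$. With $\sigma^2=-g(V,V)$ one has $I=V$ and $T=V\otimes V+\frac12(\sigma^2-1)g$, and the equations of motion are
\[
\dv V=0,\quad dV=0\quad\text{in }\Omega,\qquad\quad \sigma=1\ \text{ on }\pa\Omega,\qquad\quad V\text{ is tangent to }\pa\Omega.
\]

We use the gauge of Miao and Shahshahani \cite{MS}, that is, Lagrangian coordinates and an orthonormal frame $\{e_I\}$ which is parallel along $V$. Thus
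\[
\Sigma=[0,T]\times\bbR^3,\qquad\Omega=[0,T]\times\Omega_0,\qquad\pa\Omega=[0,T]\times\pa\Omega_0,
\]
with $\Omega_0$ smooth and bounded. Let $\theta^I$ be the dual coframe and $A^K{}_J=\Gamma^K_{IJ}\theta^I$ the connection forms, and write
\[
V=\Theta^Ie_I,\qquad u=\Theta/\sigma,\qquad D_I=e_I^\mu\pa_\mu,\qquad\nabla=d+A,\qquad g=\eta_{IJ}\theta^I\theta^J .
\]
Frame indices are moved and contracted with $\eta=\mathrm{diag}(-1,1,1,1)$, and an overdot means $\pa_t$. The gauge conditions are
\begin{equation}\label{eq:gauge}
\theta(\pa_t)=u,\qquad A(\pa_t)=0,\qquad\Theta-\Theta_*=\mathsf E\big((\Theta-\Theta_*)|_{\Omega}\big).
\end{equation}
The last one continues $V$ to the exterior. In it $\mathsf E$ is any fixed Sobolev extension operator for $\Omega_0$, applied on each slice, and $\Theta_*(x)$ is smooth and equals $(1,0,0,0)$ outside a compact set. The geometric equations are
\begin{equation}\label{eq:geom}
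\tau:=d\theta+A\wedge\theta=0,\quad R=dA+A\wedge A,\quad R\wedge\theta=0,\quad \Ric(R)=\chi_\Omega\big(\Theta\otimes\Theta+\tfrac12\eta\big),
\end{equation}
where $R_{IJ}=\frac12R_{IJKL}\theta^K\wedge\theta^L$ and $\Ric(R)_{LJ}=R^K{}_{JKL}$. The fluid equations are
\begin{equation}\label{eq:fluid}
\omega_{IJ}:=\nabla_I\Theta_J-\nabla_J\Theta_I=0,\quad\psi:=\nabla_I\Theta^I=0\quad\text{in }\Omega,\qquad\sigma=1\quad\text{on }\pa\Omega.
\end{equation}
Contracting the first two equations of \eqref{eq:geom} with $\pa_t$ gives the transport equations for $e_I$ and $\Gamma_{IJ}^K$ in \cite{MS}. The exterior derivatives in \eqref{eq:geom} are taken in the sense of distributions on $\Sigma$, and $R$ is a function. This includes the junction conditions: the pullbacks of $\theta$ and $A$ to $\pa\Omega$ are the same from both sides.

Let $H^p$ denote the Sobolev space of $\Omega_0$ or, for functions on $\bbR^3$, of $\bbR^3\setminus\pa\Omega_0$. With $\pa=(\pa_t,\pa_x)$ and integers $p,k\ge0$, set
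\[
\|f\|_{X^m}=\sum_{2p+k\le m}\|\pa_t^kf\|_{L^\infty H^p},\qquad\|f\|_{Y^m}=\|f\|_{X^m}+\|\pa f\|_{X^m}.
\]
So $Y^m$ controls $\pa_x^p\pa_t^kf$ for $2p+k\le m+2$, $k\le m+1$, and $X^{m+2}\subset Y^m\subset X^{m+1}$. We use the same notation for the corresponding conditions at a single time. The regularity class of \cite{MS} is
\begin{equation}\label{eq:reg}
\begin{gathered}
\Theta,\ \pa_t\sigma^2\in Y^M(\Omega),\qquad\pa_t^k(\sigma^2-1)\in H^1_0(\Omega_0)\quad(k\le M+1),\\
e_I-\pa_I,\ \Gamma^K_{IJ}\in X^{M+1}(\Sigma),\qquad R_{IJKL}\in X^M(\Sigma),\qquad\pa\pa_t^{M-1}R_{IJKL}\in X^0(\Sigma).
\end{gathered}
\end{equation}
At $t=0$ the constraints are assumed to hold and time derivatives are computed from the equations; see Section~\ref{subsec:data}. The initial slice is spacelike, $\Theta$ is future timelike, and $\det\theta^I_\mu>0$, up to $\pa\Omega_0$ from either side. We also impose the Taylor sign condition
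\begin{equation}\label{eq:Taylor}
\sigma^2\ge1\quad\text{in }\Omega_0,\qquad\nabla_I\sigma^2\nabla^I\sigma^2\ge c_0^2>0\quad\text{on }\pa\Omega_0,
\end{equation}
and, with $n$ the outward unit normal of $\pa\Omega$, finiteness of the surface energy:
\begin{equation}\label{eq:surf}
n\cdot\pa_t^{M-1}\Theta\in H^1(\pa\Omega_0).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{MS}}]\label{thm:main}
Let $M\ge20$, and let the initial data satisfy \eqref{eq:reg}, \eqref{eq:Taylor} and \eqref{eq:surf}. Then for some $T>0$ the system \eqref{eq:gauge}--\eqref{eq:fluid} has a unique solution in the class \eqref{eq:reg} with these data. Conditions \eqref{eq:reg} and \eqref{eq:surf} hold at every $t\in[0,T]$, and $(g,V)$ solves \eqref{eq:EE}.
\end{theorem}

\begin{remark}
Condition \eqref{eq:surf} is not displayed in the statement in \cite{MS}, but it is assumed in the proof there. It is part of the requirement $\pa_t^{M+1}\Theta\in L^2(\pa\Omega_0)$ (see Section~\ref{subsec:data}), which appears in the energy and in Proposition~3.1 of \cite{MS} and is an explicit hypothesis in \cite{MSW}. Nothing is lost by stating it: we show in Remark~\ref{rem:nec} that when it fails there is no solution in the class \eqref{eq:reg}. Moreover \eqref{eq:reg} implies \eqref{eq:surf} with $M-1$ in place of $M$. So for $M\ge21$ existence and uniqueness hold without \eqref{eq:surf}, in the class of order $M-1$.
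\end{remark}

The local theory of liquids with free boundary in Sobolev spaces begins with Wu's work on water waves \cite{Wu1,Wu2}; see also \cite{CL}. Relativistic liquids on a given spacetime were treated in \cite{O1,O2,MSW,GL}, and self-gravitating elastic bodies in \cite{AOS}. Theorem~\ref{thm:main} was extended to general barotropic fluids in \cite{HHM} by the method of \cite{MS}, and we know of no other proof. That method evolves the tangential components of the curvature by the Bianchi equations, and $\Theta$ and $\pa_t\sigma^2$ by separate wave equations. It uses three multiplier identities for the fluid and imports the linear theory of \cite{MSW}. The original equations are then recovered from a second coupled system, for more than a dozen quantities which should vanish.

Here neither the curvature nor $\pa_t\sigma^2$ is an unknown of the iteration, the only multiplier is $\pa_t$, and the original equations are recovered at the $L^2$ level. Several ingredients are borrowed. The gauge and the count $\pa_x\sim\pa_t^2$ are taken from \cite{MS,MSW}; see also \cite{Fr,O1}. So are the Galerkin method with boundary kinetic energy, the use of divergence-curl estimates across $\pa\Omega$, and equation \eqref{eq:Vsigma} below, which we use only after the solution has been constructed. Our treatment of the fluid is closest to that of Oliynyk \cite{O1,O2}. We owe to him the idea of adding constraints to a wave system so as to obtain a coercive problem with degenerate acoustic boundary conditions, and of propagating the constraints by a Maxwell system. His existence proof, on a given spacetime, carries an additional scalar wave equation. The self-dual form of Einstein's equations goes back to \cite{Pl,Ash}, and its symmetric hyperbolicity, with that of its constraints, to \cite{ILR1,ILR2}. Related systems for the connection appear in \cite{ERW,FS}. Recovering spatial regularity from time derivatives by elliptic theory is a standard method \cite{Ko,AOS}. Only textbook facts about Sobolev spaces, mollifiers and difference quotients are used without proof.

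\subsection{The reduced equations in the frame and the outline of the proof}
There are three reduced equations. The first is $\iota_{\pa_t}\tau=0$, which determines the coframe:
\begin{equation}\label{eq:R1}
\theta=u\,dt+\theta_jdx^j,\qquad\dot\theta_j=\pa_ju+A_ju,\qquad A=A_jdx^j.
\end{equation}

For the second, let $P=P(\Theta)$ be the algebraic curvature tensor with no Weyl part and with $\Ric(P)=\Theta\otimes\Theta+\frac12\eta$. Its Einstein tensor is $T$. Put $R=dA+A\wedge A$ and $W=R-\chi_\Omega P$, and let ${}^*W$ and $W^*$ be the Hodge duals of $W_{IJKL}$ in $IJ$ and in $KL$. For a solution of \eqref{eq:geom}, $W$ is the Weyl tensor, and therefore
\begin{equation}\label{eq:R2}
{}^*W=W^*.
\end{equation}
Identify a real tensor antisymmetric in $IJ$ with its self-dual part, an element of $\bbC^3$. Then $A$ and $W$ are $\bbC^3$-valued forms, and \eqref{eq:R2} says that $W^*=\ii W$.

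\begin{lemma}\label{lem:formA}
If the slices are spacelike, \eqref{eq:R2} is equivalent to
\begin{equation}\label{eq:A}
\calB\dot A=\pm\ii\curl A+\calF .
\end{equation}
Here the sign is fixed, $\curl$ is Euclidean, and $\calB$ is a positive Hermitian matrix depending smoothly on $\theta$, with $\calB=1$ for $\theta=dx$. On each side of $\pa\Omega$ the term $\calF$ is a smooth function of $(\Theta,\theta,A)$, and in the exterior it is quadratic in $A$.
\end{lemma}
\begin{proof}
For a complex two-form $w$ with $*w=\ii w$, consider the coordinate components $\mathsf e_j=w_{0j}$ and $\mathsf b^k=\frac12\epsilon^{ijk}w_{ij}$. Such a form vanishes if its contraction with one timelike vector does. Applying this to $\pa_t$ and to $\nabla t$ shows that $w\mapsto\mathsf e$ and $w\mapsto\mathsf b$ are isomorphisms onto $\bbC^3$. Since $\bar w$ is anti-self-dual, $w\wedge\bar w=0$, that is, $\mathrm{Re}(\mathsf b\cdot\bar{\mathsf e})=0$. Hence $\mathsf e\mapsto\ii\mathsf b$ is Hermitian and invertible. It is $\pm1$ for the Minkowski metric. The set of metrics with $g_{00}<0$ and $(g_{ij})>0$ is convex, so on all of it $\pm\ii\mathsf b=\calB\mathsf e$ with $\calB>0$. For $w=W$ we have $\mathsf e=\dot A$ and $\mathsf b=\curl A$, up to components of $A\wedge A$ and $\chi_\Omega P$.
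\end{proof}

The third equation is for the fluid. Let $r(x)$ be a smooth defining function, negative in $\Omega_0$, with $|\pa_xr|=1$ on $\pa\Omega_0$. Extend $n$ to $\Omega$ as a cutoff in $x$ times $Dr/|Dr|$, so that $u\cdot n=0$ and $|n|\le1$. With $\kappa$ a large absolute constant, put
\[
\gamma=\eta+u\otimes u,\qquad\Pi=\gamma-n\otimes n,\qquad h=\gamma+\Pi-u\otimes n-n\otimes u+\kappa\,u\otimes u.
\]
On $\pa\Omega$, $\Pi$ is the projection onto $\{u,n\}^\perp$, and
\begin{equation}\label{eq:hy}
hy=2\Pi y+(n\cdot y)(n-u)\qquad\text{for }y\perp u.
\end{equation}
On $\pa\Omega$ we also define
\[
\alpha=n\cdot\dot\Theta,\qquad\frakb^K=\Pi^{KI}\big(\alpha^{-1}\ddot\Theta_I+n^J\nabla_I\Theta_J\big).
\]
Let $E_J=u^I\omega_{IJ}=\dot\Theta_J+D_J\sigma$. If \eqref{eq:R1} holds and $\sigma=1$ on $\pa\Omega$, then
\begin{equation}\label{eq:b}
\frakb=\alpha^{-1}\,\Pi\,\pa_t(\Pi E).
\end{equation}
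Indeed, $\dot\Theta=\alpha n+\Pi E$ on $\pa\Omega$, so $\Pi\ddot\Theta=\alpha\Pi\dot n+\Pi\pa_t(\Pi E)$. For a time independent vectorfield $\xi$ tangent to $\pa\Omega$, differentiating $n\cdot\theta(\xi)=0$ gives $\dot n\cdot\theta(\xi)=-n\cdot\nabla_\xi\Theta$. This proves \eqref{eq:b}.

To make the condition $\sigma=1$ linear, we use the global coordinates $U=(\log\sigma,u^1,u^2,u^3)$ on the future cone. The matrix $\sfJ=\pa\Theta/\pa U$ maps $\bbV=\{0\}\times\bbR^3$ onto $u^\perp$. Let
\[
\calV=\{Z\in H^1(\Omega_0):Z|_{\pa\Omega_0}\in\bbV\},\qquad\calH=L^2(\Omega_0)\times L^2(\pa\Omega_0;\bbV),
\]
so that $\calV\subset\calH\subset\calV^*$ by $Z\mapsto(Z,Z|_{\pa\Omega_0})$. We ask that $U(t)\in\calV$ and that, for all $Z\in C_c^\infty((0,T);\calV)$,
\begin{equation}\label{eq:R3}
\int_\Omega(\omega^{IJ}+\psi\eta^{IJ})\,(h\sfJ D_IZ)_J\,d\mu+\int_{\pa\Omega}\frakb\cdot\sfJ Z\,d\mu=0 .
\end{equation}
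Here $d\mu$ is the measure induced by $g$; unmarked integrals will be Euclidean. By \eqref{eq:b}, every solution of \eqref{eq:gauge}--\eqref{eq:fluid} with $\alpha>0$ satisfies \eqref{eq:R3}. The weight $h$ is chosen for the next lemma.

\begin{lemma}\label{lem:formU}
If the slices are spacelike and $\alpha\ge c_0/4$, then \eqref{eq:R3} has the form $LU=\ell$, where
\begin{equation}\label{eq:L}
\begin{split}
\langle Lv,Z\rangle&=\int_\Omega\big(a^{\mu\nu}\pa_\nu v\cdot\pa_\mu Z-(\pa_\mu c^{\mu\nu})\pa_\nu v\cdot Z\big)+\int_{\pa\Omega}(Q\ddot v+S\dot v)\cdot Z,\\
\langle\ell,Z\rangle&=\int_\Omega F^\mu\cdot\pa_\mu Z+\int_{\pa\Omega}(f+QG)\cdot Z,\qquad\qquad Q=\zeta Q_0 .
\end{split}
\end{equation}
The coefficients $a,c,Q_0,S,F,f$ are smooth functions of $(x,U,\theta,A)$, while $\zeta>0$ and $G\in\bbV$ are smooth functions of $(x,U,\dot U,\theta)$. Moreover
\begin{equation}\label{eq:H}
\begin{gathered}
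(a^{\mu\nu})^{\top}=a^{\nu\mu},\quad c^{\mu\nu}=-c^{\nu\mu},\quad-a^{00}>0,\quad a^{ij}\xi_j\cdot\xi_i\gtrsim\textstyle\sum_i|\xi_i|^2\qquad\text{in }\overline\Omega,\\
Q=Q^\top\ge0,\quad S=S^\top\geq0,\quad (Q+S)|_\bbV>0,\quad|\dot Q\xi\cdot\xi|\lesssim|\xi||Q\xi|\qquad\text{on }\pa\Omega .
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
Put $p_{IJ}=(\sfJ D_Iv)_J$, $q_{KL}=(\sfJ D_KZ)_L$ and $y=\sfJ Z$. For $v=U$ we have $\nabla\Theta=p+A\Theta$ and $\ddot\Theta=\sfJ\ddot v+\dot\sfJ\dot U$. The terms of \eqref{eq:R3} containing $A\Theta$ and $\dot\sfJ\dot U$ make up $-\ell$, with $G=-\sfJ^{-1}\gamma\dot\sfJ\dot U$. The remaining interior integrand is $(\eta^{IK}h^{JL}+N_1^{IJKL})p_{IJ}q_{KL}$, where
\[
N_1^{IJKL}=\eta^{IJ}h^{KL}-\eta^{KJ}h^{IL}.\qquad\text{Let}\qquad N_2^{IJKL}=\gamma^{IJ}\gamma^{KL}-\gamma^{KJ}\gamma^{IL}.
\]
Including the volume density, let $a$ be the coefficient given by $\eta^{IK}h^{JL}+N_2$ and $c$ the one given by $N_1-N_2$. Then $a$ is symmetric. Both $N_1$ and $N_2$ are antisymmetric in $IK$, so $c^{\mu\nu}=-c^{\nu\mu}$ and
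\begin{equation}\label{eq:ibp}
\int_\Omega c^{\mu\nu}\pa_\nu v\cdot\pa_\mu Z=-\int_\Omega(\pa_\mu c^{\mu\nu})\pa_\nu v\cdot Z+\int_{\pa\Omega}(\pa_\mu r)c^{\mu\nu}\pa_\nu v\cdot Z.
\end{equation}
On $\pa\Omega$ we have $y\perp u$ and $p(u,u)=u\cdot\sfJ\dot v=0$. By \eqref{eq:hy}, the last integrand, relative to $d\mu$, is
\begin{align*}
(N_1-N_2)^{IJKL}p_{IJ}n_Ky_L&=\big((n\cdot y)\tr p-p(hy,n)\big)-\big((n\cdot y)\tr p-p(y,n)\big)\\
&=-p(\Pi y,n)+(n\cdot y)(n\cdot\sfJ\dot v).
\end{align*}
The term $-p(\Pi y,n)$ cancels the second term of $\frakb\cdot y$. This gives \eqref{eq:L}, with
\[
Q_0\xi\cdot\xi=|\Pi\sfJ\xi|^2,\qquad S\xi\cdot\xi=\zeta\alpha\,(n\cdot\sfJ\xi)^2,\qquad\zeta\alpha=\text{the density of }d\mu\text{ on }\pa\Omega .
\]
These coefficients are extended to $\Omega$ by cutoffs, and the second line of \eqref{eq:H} is clear.

Since $N_2$ does not contribute to $a^{00}$, and $g^{00}<0$ and $h>0$, we have $-a^{00}>0$. The spatial part of $a$ corresponds to matrices $p$ with $u^Ip_{IJ}=0$. In a frame with $e_0=u$, let $\bar p$ be the spatial block of $p$, and let $z=p(\cdot,u)$. The quadratic form is
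\[
\big(|\bar p|^2-|\bar pn|^2\big)+\tfrac12|\bar p-\bar p^\top|^2+(\tr\bar p)^2-2\bar pn\cdot z+\kappa|z|^2.
\]
The first three terms are nonnegative. They vanish together only if $\bar p=\xi\otimes n$ is symmetric and traceless, that is, only if $\bar p=0$. By compactness their sum is $\gtrsim|\bar p|^2$, uniformly for $|n|\le1$. So the form is positive when $\kappa$ is large.
\end{proof}

In Section~\ref{sec:linear} we solve the linear problems \eqref{eq:A} and \eqref{eq:L}, by commuting with $\pa_t$ and using elliptic estimates. The curl commutes with $\pa_t$, and it preserves its skew symmetry across $\pa\Omega$, so the jump of the curvature needs no special treatment. In Section~\ref{sec:iteration} we solve \eqref{eq:R1}, \eqref{eq:R2}, \eqref{eq:R3} by contraction. The errors in the fluid equations and in Einstein's equations then satisfy the same system of Maxwell type, and the boundary conditions contained in \eqref{eq:R3} give its flux a favorable form.

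\subsection{The initial data}\label{subsec:data}
An equation holds \emph{to order $k$} if its time derivatives of order at most $k$, expanded by the Leibniz and chain rules, hold at $t=0$. By initial data we mean the values of $\pa_t^k(\Theta,\theta,A)$ at $t=0$ for $k\le M+1$, subject to \eqref{eq:gauge} and such that \eqref{eq:geom} and \eqref{eq:fluid} hold to order $M$.

One further derivative occurs in \eqref{eq:reg}, namely $\pa_t^{M+2}\sigma^2$. As in \cite{MS}, its initial value is defined by a wave equation. For a solution, $\nabla_VV=-\frac12\nabla\sigma^2$ and $\Box V=\Ric(V,\cdot)=(\frac12-\sigma^2)V$. Hence
\begin{gather*}
\Box\sigma^2=-2\nabla^IV^J\nabla_IV_J+\sigma^2-2\sigma^4,\qquad\nabla_V\nabla_IV_J\equiv-\tfrac12\nabla_I\nabla_J\sigma^2,\\
\Box(V\sigma^2)\equiv2\nabla^IV^J\nabla_I\nabla_J\sigma^2+V\Box\sigma^2,
\end{gather*}
modulo polynomials in $V$, $\nabla V$ and $R$. Therefore, for one such polynomial $\calN_0$,
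\begin{equation}\label{eq:Vsigma}
\Box(V\sigma^2)=4\nabla^IV^J\nabla_I\nabla_J\sigma^2+\calN_0 .
\end{equation}
The initial value of $\pa_t^{M+2}\sigma^2$ is read off from $\pa_t^{M-1}$ of this equation.

We now check that the data are compatible with the reduced equations. By algebra, \eqref{eq:R1} and \eqref{eq:A} hold to order $M$. From $E=0$ and \eqref{eq:Taylor} we get $\alpha=\frac12|\nabla\sigma^2|\ge c_0/2$ at $t=0$. By \eqref{eq:reg} all terms of $\pa_t^kE$, $k\le M-1$, have traces, so \eqref{eq:b} shows that $\frakb=0$ to order $M-2$. At the next order,
\begin{equation}\label{eq:btop}
\pa_t^{M-1}\frakb^K=\Pi^{KI}\big(\alpha^{-1}(\sfJ\pa_t^{M+1}U)_I+n\cdot D_I\pa_t^{M-1}\Theta\big)+\text{traces of $H^1$ functions}.
\end{equation}
The vectorfields $\Pi^{KI}D_I$, together with $\pa_t$, span the tangent space of $\pa\Omega$. So \eqref{eq:surf} says exactly that the terms after the first are in $L^2(\pa\Omega_0)$. Their sum lies in the range of $\Pi$, because $\frakb=\Pi\frakb$ and the lower derivatives of $\frakb$ vanish. We can therefore assign to $\pa_t^{M+1}U$ a boundary value in $L^2(\pa\Omega_0;\bbV)$ for which $\pa_t^{M-1}\frakb=0$. In this way we obtain initial time derivatives
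\[
U_0,\dots,U_M\in\calV,\qquad U_{M+1}\in\calH,
\]
for which \eqref{eq:R3}, viewed as an equation in $\calV^*$, holds to order $M-1$. The identity \eqref{eq:ibp} is bilinear in $(c,v)$, so it also applies to initial time derivatives. Hence $LU=\ell$ to order $M-1$.

\section{Linear Theory and A Priori Estimates}\label{sec:linear}
In this section $T\le1$ and $2\le m\le M$. We allow arbitrary coefficients in \eqref{eq:L}, subject to \eqref{eq:H}, $\zeta>0$ and $G\in\bbV$. The unknown may take values in any $\bbR^d$, and $\bbV$ may be any subspace. Time derivatives on $\pa\Omega$ are derivatives of the trace. Define
\begin{gather*}
\tn{v}_k=\|v\|_{Y^k}+\|\pa_t^{k+1}v\|_{L^2(\pa\Omega)},\qquad\|v\|_\calE=\tn v_0+\|Q\dot v\|_{L^\infty L^2(\pa\Omega_0)},\\
[f]_m=\|f\|_{X^m}+\|\pa_t^{m+1}f\|_{L^2(\Omega)}+\sum_{k\le m}\|\pa_t^kf\|_{L^2(\pa\Omega)},\qquad[f]_m'=\tn f_{m-2}+\|\pa_t^mf\|_{L^1L^2(\pa\Omega_0)},
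\end{gather*}
and $[\ell]_m=[(F,f)]_m+[G]_m'$. Elements of $\calE$ take values in $\calV$. The following two propositions are proved in Section~\ref{subsec:proofs}.

\begin{proposition}\label{prop:U}
Suppose that $[(a,c,Q_0,S)]_M+[\zeta]_M'$ and $[\ell]_m$ are finite. Let $v_0,\dots,v_m\in\calV$ and $v_{m+1}\in\calH$ be initial time derivatives of class $Y^m$ for which $Lv=\ell$ to order $m-1$. Then $Lv=\ell$ has a unique solution in $\calE$ with data $(v_0,v_1)$. Its initial time derivatives are the $v_k$, and
\[
\tn v_m+\|\pa_t^mv\|_\calE\lesssim\sum_{k\le m}\|v_k\|_{\calV}+\|v_{m+1}\|_\calH+[\ell]_m.
\]
The constant depends only on $[(a,c,Q_0,S)]_M+[\zeta]_M'$, on $\inf\zeta$, and on the constants in \eqref{eq:H}.
\end{proposition}

\begin{proposition}\label{prop:A}
Let $\calB$ be Hermitian and uniformly positive, with $\calB-1\in X^{M+1}(\Sigma)$, and let $\calF\in X^{m+1}(\Sigma)$. Given initial time derivatives of $X^{m+1}$ norm $\delta$ for which \eqref{eq:A} holds to order $m$, there is a unique solution $A\in X^{m+1}$ attaining them. It satisfies $\dot A\in Y^{m-1}$ and
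\[
\|A\|_{X^{m+1}}\le C\delta+TC'\big(\delta+\|\calF\|_{X^{m+1}}\big).
\]
Here $C$ depends only on upper and lower bounds for $\calB$, and $C'$ also on $\|\calB-1\|_{X^{M+1}}$.
\end{proposition}

\subsection{Products, traces and higher order equations}
In three dimensions $H^{p_1}\cdot H^{p_2}\subset H^p$ if $p\le p_1,p_2$ and $p_1+p_2\ge p+2$. By the Leibniz rule,
\begin{equation}\label{eq:prod}
X^j\cdot X^k\subset X^{\min(j,k)}\qquad\text{if }j,k\ge0,\ \max(j,k)\ge6.
\end{equation}
Composition with smooth functions preserves $X^k$ and $Y^k$ for $k\ge8$, since in each term of the chain rule all factors but one are in $H^2$. The next lemma replaces the boundary multiplier identities, and it is the source of smallness in the iteration.

\begin{lemma}\label{lem:trace}
We have $[f]_m\lesssim\|f\|_{X^{m+1}}$ and $[f]_m'\lesssim\tn f_{m-1}$. These bounds gain a factor $T^{1/2}$ if $f=0$ to order $m$ and to order $m-1$, respectively.
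\end{lemma}
\begin{proof}
For $z\in X^2(\Omega)$, apply the divergence theorem to $\dot z^2\pa_xr$ and integrate by parts in time:
\[
\int_{\pa\Omega}\dot z^2=\int_\Omega\big(\dot z^2\Delta r-2\ddot z\,\pa_xr\cdot\pa_xz\big)+2\Big[\int_{\Omega_0}\dot z\,\pa_xr\cdot\pa_xz\Big]_0^T\lesssim\big(\|\dot z(0)\|_{L^2}+T\|z\|_{X^2}\big)\|z\|_{X^2}.
\]
The inequality is justified by mollifying in $t$. Taking $z=\pa_t^{k-1}f$, $1\le k\le m$, bounds the boundary terms in $[f]_m$. The other terms are bounded by the trace theorem, integration in time and H\"older's inequality.
\end{proof}

We regard $Lv$ and $\ell$ as distributions in $t$ with values in $\calV^*$. Up to an interior operator of first order, $L=\bfm\pa_t^2+\bfc\,\pa_t+\bfa$, where
\begin{gather*}
\bfm(v,Z)=-\int_{\Omega_0}a^{00}v\cdot Z+\int_{\pa\Omega_0}Qv\cdot Z,\qquad\bfa(v,Z)=\int_{\Omega_0}\big(a^{ij}\pa_jv\cdot\pa_iZ+v\cdot Z\big),\\
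\bfc(v,Z)=\int_{\Omega_0}\big(a^{i0}v\cdot\pa_iZ-a^{0i}\pa_iv\cdot Z\big)+\int_{\pa\Omega_0}Sv\cdot Z.
\end{gather*}
Integration by parts shows that $\bfc$ is bounded on $\calV\times\calH$ and on $\calH\times\calV$.

We need two spaces of source terms. For the energy estimates, let $\calS$ consist of the sums
\[
\Phi=\bfm\phi_1+\phi_2+\phi_3,\qquad\phi_1\in L^1\calH,\quad\phi_2\in L^2(\pa\Omega),\quad\phi_3(0)\in\calV^*,\quad\dot\phi_3\in L^1\calV^*,
\]
with the infimum norm. It contains $L^1L^2(\Omega_0)$, and it contains $Z\mapsto\int_\Omega F^\mu\cdot\pa_\mu Z$ whenever $F\in L^\infty L^2$ and $\dot F\in L^1L^2$. For the elliptic estimates, let $\calZ^q$, $q\ge1$, consist of the functionals $Z\mapsto\int_{\Omega_0}(F\cdot Z+F^i\cdot\pa_iZ)$ with $F\in H^{q-1}$ and $F^i\in H^q$. By the divergence theorem it contains $Z\mapsto\int_{\pa\Omega_0}f\cdot Z$ for $f\in H^q(\Omega_0)$. In equations in $\calV^*$, terms such as $Qv$ stand for these boundary functionals. Finally, $L^{(j)}$ is $L$ with its coefficients differentiated $j$ times in $t$.

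\begin{lemma}\label{lem:high}
Let $1\le k\le m$, and let the coefficients be as in Proposition~\ref{prop:U}.
\begin{enumerate}
\item[(a)] $\|\pa_t^k\ell\|_\calS\lesssim[\ell]_m$, and $\|L^{(j)}\pa_t^{k-j}v\|_\calS\lesssim\tn v_{k-1}$ for $2\le j\le k$.
\item[(b)] If $q\ge1$ and $2q+i\le k$, then at each time $\|\pa_t^i\ell\|_{\calZ^q}\lesssim[\ell]_m$ and
\[
\|\pa_t^i(Lv)-\bfa\pa_t^iv-Q\pa_t^{i+2}v\|_{\calZ^q}\lesssim\|v\|_{Y^{k-1}}.
\]
\end{enumerate}
Part (b) also holds for $k=M+1$, if the norms $[\,\cdot\,]_M$ and $[\,\cdot\,]'_M$ are replaced by those of $X^{M+1}$ and $Y^{M-1}$. In this form it uses only the norms at the given time.
\end{lemma}
\begin{proof}
(a) We have $\pa\pa_t^{k-j}v\in X^{j-1}$. For $j<M$, \eqref{eq:prod} puts $\pa_t^ja\,\pa\pa_t^{k-j}v$ in $X^1$. For $j=M$ we use that $\pa_t^{M+1}a\in L^2(\Omega)$ and that $\pa v$ is Lipschitz. The term containing $c$ is in $L^\infty L^2$ if $j\le M-2$. If $j\ge M-1$, then \eqref{eq:ibp} turns it into a term like the one containing $a$, plus a term in $L^2(\pa\Omega)$. The boundary terms are $\pa_t^jQ\,\pa_t^{k+2-j}v$ and $\pa_t^jS\,\pa_t^{k+1-j}v$. In each, the first factor is bounded if $j\le M-4$, and the second is bounded otherwise. The other factor is in $L^2(\pa\Omega)$, except for the part $\zeta^{-1}(\pa_t^M\zeta)Q$ of $\pa_t^MQ$. This part contributes a term $\bfm\phi_1$. The same reasoning applies to $\pa_t^k\ell$, where $Q\pa_t^kG$ is also of the form $\bfm\phi_1$.

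(b) The interior terms $\pa_t(a^{0\nu}\pa_\nu v)$, $\pa c\,\pa v$, $v$ and $\dot F^0$ are in $X^{k-2}$, so $\pa_t^i$ of them is in $H^{q-1}$. All other terms must be shown to lie in $H^q$. Each is a product of time derivatives of order at most $i$ of coefficients, and of at most one factor $\pa_x\pa_t^jv$ with $j\le i-1$ or $\pa_t^jv$ with $j\le i+1$. Every such factor is in $H^q$, and all but at most one are in $H^2$.
\end{proof}

\subsection{Energy identities}
If $v\in\calE$ and $Lv\in L^1\calV^*$, then $\bfm\dot v$ is continuous with values in $\calV^*$. We say that $v$ has data $(v_0,v_1)\in\calV\times\calH$ if $v(0)=v_0$ and $(\bfm\dot v)(0)=\bfm(0)v_1$. To have a class of equations which is closed under $\pa_t$, we consider
\begin{equation}\label{eq:mem}
L\dot w+L'w=\Phi,\qquad w(0)=w_0\in\calV.
\end{equation}
Here $L'$ has the form \eqref{eq:L}, with $Q$ replaced by a constant multiple of $\dot Q$, and with $a^{\mu\nu}$, $\pa_\mu c^{\mu\nu}$, $S$ replaced by arbitrary $C^3$ matrices.

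\begin{lemma}\label{lem:energy}
\emph{(a)} For $\Phi\in\calS$ and $(w_1,w_2)\in\calV\times\calH$, \eqref{eq:mem} has a unique solution such that $\dot w\in\calE$ has data $(w_1,w_2)$. It satisfies
\[
\|\dot w\|_\calE\lesssim\|(w_0,w_1)\|_\calV+\|w_2\|_\calH+\|\Phi\|_\calS .
\]
\emph{(b)} Suppose also that $\dot\Phi\in\calS$, that $w_2\in\calV$, and that \eqref{eq:mem} holds at $t=0$ with some $w_3\in\calH$ in place of $\pa_t^3w$. Then $\ddot w\in\calE$ has data $(w_2,w_3)$, and
\[
\|\ddot w\|_\calE\lesssim\|(w_0,w_1,w_2)\|_\calV+\|w_3\|_\calH+\|\dot w\|_\calE+\|\dot\Phi\|_\calS .
\]
\end{lemma}
\begin{proof}
Let $v=\dot w$, and first suppose that $v$ is smooth in $t$. Put $\mathscr E=\bfm(\dot v,\dot v)+\bfa(v,v)+\|w\|_\calV^2$ and $\mathscr D=\|\dot v\|^2_{L^2(\pa\Omega_0)}$. By \eqref{eq:H},
\[
\bfc(\dot v,\dot v)=\int_{\pa\Omega_0}S\dot v\cdot\dot v\ge C^{-1}\mathscr D-C\mathscr E,\qquad\Big|\int_{\pa\Omega_0}\dot Q\dot v\cdot\dot v\Big|\lesssim(\mathscr E\mathscr D)^{1/2}.
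\]
Write $L'w=\bfm'\dot v+\bfc'v+\bfa'w$. Testing \eqref{eq:mem} with $\dot v$ gives
\[
\tfrac12\dot{\mathscr E}+C^{-1}\mathscr D\le C\mathscr E+C(\mathscr E\mathscr D)^{1/2}+C\|\phi_1\|_\calH\mathscr E^{1/2}+\|\phi_2\|_{L^2(\pa\Omega_0)}\mathscr D^{1/2}+\langle\phi_3-\bfa'w,\dot v\rangle.
\]
Integrate in time, integrating the last term by parts. Gronwall's inequality then gives the estimate in (a).

For existence, take increasing finite dimensional subspaces of $\calV$ which contain $w_1$ and have dense union. In each, solve the Galerkin equations for $v$, with $v(0)=w_1$ and with $\dot v(0)$ the $\bfm(0)$-orthogonal projection of $w_2$. The estimate holds uniformly, and a weak-$*$ limit is a solution.

For uniqueness, extend a solution with zero data and $\Phi=0$ by zero to $t<0$. Let $w_\epsilon=\rho_\epsilon*w$, where $\rho_\epsilon$ is a mollifier in time supported in $t>0$. By Friedrichs' lemma, $[\rho_\epsilon*,\mathbf b]z\to0$ in $H^1_t$ if $z\in L^2_t$ and $\mathbf b(t)$ is a Lipschitz family of bounded operators between Hilbert spaces. Apply this to $\bfm\dot v$ and $\bfc v$ with values in $\calH$, and to $\bfa v$ and $\bfa'w$ with values in $\calV^*$. It follows that $L\dot w_\epsilon+L'w_\epsilon\to0$ in $\calS$. By the estimate, $w=0$.

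For (b), choose subspaces which also contain $w_2$. Then $\ddot v(0)$ is the projection of $w_3$, and the differentiated Galerkin equations are those of
\[
L\dot v+(\dot L+L')v=\dot\Phi-\dot L'w.
\]
This is again of the form \eqref{eq:mem}, and $\|\dot L'w\|_\calS\lesssim\|w_0\|_\calV+\|v\|_\calE$. So the approximations to $\dot v$ are bounded in $\calE$. We pass to the limit and apply (a) to the last equation.
\end{proof}

The next identity will be used to recover the original equations.

\begin{lemma}\label{lem:Maxwell}
For a two-form $\beta$ and functions $\varphi,\varphi'$, let $E_J=u^I\beta_{IJ}$, $H_J=u^I(*\beta)_{IJ}$, and
\[
\varepsilon=\tfrac12\big(|E|^2+|H|^2+\varphi^2+\varphi'^2\big),\qquad\calJ^I=\varepsilon u^I-\gamma^{IK}\beta_{KJ}E^J-\varphi E^I-\varphi'H^I.
\]
Then $\calJ$ is future causal, so that $dt(\calJ)\simeq\varepsilon$ on spacelike slices. Where $u$ and $\theta$ are Lipschitz,
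\[
|\dv_g\calJ|\lesssim\varepsilon+|D^I\beta_{IJ}+D_J\varphi|^2+|D^I(*\beta)_{IJ}+D_J\varphi'|^2 .
\]
\end{lemma}
\begin{proof}
Derivatives of $u$ and $\theta$ contribute $O(\varepsilon)$, so we may compute in Minkowski space with $u=\pa_t$. Up to the two expressions on the right,
\[
\dot E_i=\pa_j\beta_{ji}+\pa_i\varphi,\quad\dot\varphi=\pa_jE_j,\qquad\dot H_i=\pa_j(*\beta)_{ji}+\pa_i\varphi',\quad\dot\varphi'=\pa_jH_j .
\]
Here $\beta_{ji}=\pm\epsilon_{jik}H_k$ and $(*\beta)_{ji}=\mp\epsilon_{jik}E_k$. Hence $\dot\varepsilon=\pa_j(\beta_{ji}E_i+\varphi E_j+\varphi'H_j)$. In a unit direction $\nu$ this flux is at most $|E_\perp||H_\perp|+|\varphi E_\nu|+|\varphi'H_\nu|\le\varepsilon$.
\end{proof}

\subsection{Elliptic estimates}
By the Lax--Milgram lemma $\bfa:\calV\to\calV^*$ is invertible.

\begin{lemma}\label{lem:ell}
Let $N\ge3$ and $1\le q\le N$.
\begin{enumerate}
\item[(a)] If $a^{ij}\in H^N$, then $\bfa^{-1}:\calZ^q\to H^{q+1}$ is bounded. The same holds on $\bbR^3$, with $\calV=H^1(\bbR^3)$, with the piecewise spaces $H^p$, and with $a^{ij}\in H^N$ up to a constant.
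\item[(b)] Let $\calB$ be Hermitian and uniformly positive, with $\calB-1\in H^N$. If $\dv(\calB z-f)=0$, then $\|z\|_{H^q}\lesssim\|z\|_{L^2}+\|\curl z\|_{H^{q-1}}+\|f\|_{H^q}$ whenever the right side is finite. Here $\dv$ and $\curl$ are taken in distributions on $\bbR^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use induction on $q$. Let $\bfa v\in\calZ^q$, so that $v\in H^q$, and let $\xi$ be a smooth vectorfield with bounded derivatives which is tangent to $\pa\Omega_0$. If $q=1$, the usual difference quotients along the flow of $\xi$, which preserves $\calV$, give $\xi v\in\calV$. If $q\ge2$, commuting shows that $\bfa(\xi v)\in\calZ^{q-1}$, because $H^{N-1}\cdot H^{q-1}\subset H^{q-1}$. In both cases $\xi v\in H^q$. The equation then gives the second normal derivative of $v$ in $H^{q-1}$ on each side, since $a^{ij}\pa_ir\pa_jr$ is invertible near $\pa\Omega_0$.

(b) Write $z=z'+\pa_x\phi$ with $\phi=-(1-\Delta)^{-1}\dv z\in H^1(\bbR^3)$. Then
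\[
(1-\Delta)z'=z+\curl\curl z,\qquad\phi-\dv(\calB\pa_x\phi)=\phi+\dv(\calB z'-f).
\]
The first equation gives $z'\in H^1(\bbR^3)$. By (a) and induction on $q$, it gives $z'\in H^q$, and then the second gives $\phi\in H^{q+1}$.
\end{proof}

\subsection{Proof of Propositions~\ref{prop:U} and~\ref{prop:A}}\label{subsec:proofs}
\begin{proof}[Proof of Proposition~\ref{prop:U}]
Write $\pa_t^{-1}=\int_0^t$. Lemma~\ref{lem:energy}(a), with $L'=0$ and $w=\pa_t^{-1}v$, gives a unique solution $v\in\calE$. Suppose that $\tn v_{k-1}+\|\pa_t^{k-1}v\|_\calE$ obeys the desired bound, where $1\le k\le m$, and that $\pa_t^{j}v$ has data $(v_j,v_{j+1})$ for $j<k$. Then $w=\pa_t^{k-2}v$ solves \eqref{eq:mem} with
\[
L'=(k-1)\dot L,\qquad\Phi=\pa_t^{k-1}\ell-\sum_{j\ge2}\binom{k-1}jL^{(j)}\pa_t^{k-1-j}v.
\]
By Lemma~\ref{lem:high}(a), $\|\dot\Phi\|_\calS\lesssim[\ell]_m+\tn v_{k-1}$. By hypothesis the equation holds at $t=0$ with $w_3=v_{k+1}$. So Lemma~\ref{lem:energy}(b) bounds $\pa_t^kv$ in $\calE$ and identifies its data.

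It remains to bound $\pa_t^{k-2q}v$ in $L^\infty H^{q+1}$ for $1\le q\le k/2$. By Lemmas~\ref{lem:high}(b) and~\ref{lem:ell}(a),
\[
\|\pa_t^{k-2q}v\|_{H^{q+1}}\lesssim\|\pa_t^{k-2q+2}v\|_{H^q}+\|v\|_{Y^{k-1}}+[\ell]_m .
\]
Taking $q=1,2,\dots$ in turn bounds $\tn v_k$ and completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Consider first $\calB\dot z+\lambda\dot\calB z=\pm\ii\curl z+f$, with $\lambda$ constant, $z(0)\in L^2$ and $f\in L^1L^2$. The operator $\ii\curl$ is skew-adjoint, and remains so when composed with a sharp Fourier cutoff. The truncated equation is an ODE in $L^2$. Pairing it with $z$ and passing to the limit gives a solution with
\begin{equation}\label{eq:z}
\|z(t)\|_{L^2}\le C\|z(0)\|_{L^2}+C'\Big(t\|z(0)\|_{L^2}+\int_0^t\|f\|_{L^2}\Big).
\end{equation}
Uniqueness in $L^\infty L^2$ follows by mollifying in time as in Lemma~\ref{lem:energy}, since the equation puts $\curl(\rho_\epsilon*z)$ in $L^2$. If also $\dot f\in L^1L^2$ and $\curl z(0)\in L^2$, differentiating the ODE shows that $\dot z\in L^\infty L^2$, with the initial value dictated by the equation.

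In particular \eqref{eq:A} has a solution with $\dot A\in X^0$. Suppose that $\dot A\in X^k$ for some $k\le m$. For $q\ge1$ and $2q+i\le k+1$ we have
\[
\pm\ii\curl\pa_t^i\dot A=\pa_t^{i+1}(\calB\dot A-\calF)\in H^{q-1},\qquad\dv\pa_t^i(\calB\dot A-\calF)=0,
\]
and $\pa_t^i(\calB\dot A-\calF)-\calB\pa_t^i\dot A\in H^q$ by \eqref{eq:prod}. Lemma~\ref{lem:ell}(b) gives $\pa_t^i\dot A\in H^q$. Thus, at each time,
\begin{equation}\label{eq:gain}
\dot A\in X^k\quad\Longrightarrow\quad\pa_t^i\dot A\in H^q\quad\text{for }q\ge1,\ 2q+i\le k+1 .
\end{equation}
If $k<m$, apply the first paragraph to $z=\pa_t^{k+1}A$, with $\lambda=k+1$ and
\[
f=\pa_t^{k+1}\calF-\sum_{j\ge2}\binom{k+1}j\pa_t^j\calB\,\pa_t^{k+1-j}\dot A .
\]
Here $\dot f\in L^\infty L^2$ by \eqref{eq:prod}, and $\curl z(0)\in L^2$ by the hypothesis on the data. So $\pa_t^{k+1}\dot A\in L^\infty L^2$, and together with \eqref{eq:gain} this means $\dot A\in X^{k+1}$. By induction $\|\dot A\|_{Y^{m-1}}\le C'(\delta+\|\calF\|_{X^{m+1}})$. The stated bound follows from \eqref{eq:z} for $\pa_t^{m+1}A$, and by integration in time for the other derivatives.
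\end{proof}

\section{The iteration and the return to the original equations}\label{sec:iteration}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Throughout, $C_0$ denotes constants depending only on the data, and $N=\lfloor(M+1)/2\rfloor$. Let $\calK$ be the set of pairs $(U,A)$ which agree with the data to order $M$ and satisfy
\begin{equation}\label{eq:ball}
\tn U_M+\|\pa_t^{-1}U\|_{L^\infty H^{N+1}}+\|A\|_{X^{M+1}}\le C_1 .
\end{equation}
For even $M$ the second term is bounded by the first. We will choose $C_1$ large, and then $T$ small. By weak-$*$ compactness, $\calK$ is complete for the distance $\tn{U-\tilde U}_2+\|A-\tilde A\|_{X^3}$.

For $(U,A)\in\calK$, extend $\Theta$ by \eqref{eq:gauge} and define $\theta$ by \eqref{eq:R1}. We claim that $\|\theta-dx\|_{X^{M+1}}\le C(C_1)$. Since $\dot\theta\in X^M$, only $\pa_t^{-1}\pa_xu\in L^\infty H^N$ needs proof. The identity
\[
\pa_x\pa_t^{-1}(bf)=b\,\pa_x\pa_t^{-1}f-\pa_t^{-1}\big(\dot b\,\pa_x\pa_t^{-1}f\big)+\pa_t^{-1}(f\pa_xb)
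\]
gives, with all norms taken $L^\infty$ in time,
\begin{equation}\label{eq:int}
\|\pa_t^{-1}(bf)\|_{H^N}\lesssim\big(\|b\|_{H^{N-1}}+T\|\dot b\|_{H^{N-1}}\big)\|\pa_t^{-1}f\|_{H^N}+T\|b\|_{H^N}\|f\|_{H^{N-1}}.
\end{equation}
Apply this to $\pa_x\Theta=\sfJ\pa_xU$ in $\Omega$ and then, after extension, to $\pa_xu=(\pa u/\pa\Theta)\pa_x\Theta$. The claim follows. For small $T$ the fields $\Theta,\dot\Theta,\theta$ stay uniformly close to their initial values. So Lemmas~\ref{lem:formA} and~\ref{lem:formU} apply, with positivity constants depending only on the data.

\smallskip
{\bf Step 1:} We show that $\calK$ is nonempty. We claim that $U_k\in H^{(M+2-k)/2}$ for $k\le M$. For even $M-k$ this is \eqref{eq:reg}. If $k=M+1-2q$, Lemma~\ref{lem:high}(b) and Section~\ref{subsec:data} give
\[
\bfa U_k+QU_{k+2}\in\calZ^q\qquad\text{at }t=0 .
\]
Here $QU_{k+2}\in H^{q-1}(\pa\Omega_0)$. For $q=1$ this is because $U_{M+1}\in\calH$, and for $q>1$ it follows by induction and the trace theorem. The operator $\bfa^{-1}$ maps boundary functionals in $H^{j-1/2}(\pa\Omega_0)$ to $H^{j+1}$ for $j=q-1,q$. Interpolation gives $U_k\in H^{q+1/2}$, as claimed. Likewise, \eqref{eq:gain} at $t=0$ shows that $A_{(k)}=\pa_t^kA(0)$ is in $H^{(M+1-k)/2}$ for $1\le k\le M$.

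Extend these functions to $\bbR^3$, separately from each side in the case of $A_{(k)}$. With $\chi\in C_c^\infty(\bbR)$ equal to $1$ near $0$, and $\chi_t=\chi(t(1-\Delta)^{1/4})$, put
\[
U^\circ=\sum_{k=0}^M\frac{t^k}{k!}\chi_tU_k,\qquad A^\circ=A(0)+\sum_{k=1}^M\frac{t^k}{k!}\chi_tA_{(k)} .
\]
By Plancherel's theorem, $\pa_t^jU^\circ\in L^\infty H^{(M+2-j)/2}$ for $j\ge-1$, and $A^\circ\in X^{M+1}$. Lemma~\ref{lem:trace} gives $\tn{U^\circ}_M<\infty$. So $(U^\circ,A^\circ)\in\calK$ if $C_1\ge C_0$.

\smallskip
{\bf Step 2:} Given $(U,A)\in\calK$, form $L,\ell,\calB,\calF$ from it, and let $\hat U$ and $\hat A$ solve
\[
L\hat U=\ell,\qquad\calB\pa_t\hat A=\pm\ii\curl\hat A+\calF
\]
with the given data. The compatibility conditions involve only the time derivatives of $(U,\theta,A)$ of order at most $M$, so they hold by Section~\ref{subsec:data}. We show that $(\hat U,\hat A)\in\calK$.

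The coefficients $a,c,Q_0,S,F,f$ are bounded by $C(C_1)$ in $X^{M+1}$, and agree to order $M$ with those formed from $(U^\circ,A^\circ)$. The coefficients $\zeta$ and $G$ agree with theirs to order $M-1$. They are bounded by $C(C_1)$ in $\tn\cdot_{M-1}$, by the chain rule, \eqref{eq:ball}, and Lemma~\ref{lem:trace} for $\theta$. Applying Lemma~\ref{lem:trace} to the differences, we get
\[
[(a,c,Q_0,S,F,f)]_M+[(\zeta,G)]'_M\le C_0+T^{1/2}C(C_1).
\]
For small $T$, Propositions~\ref{prop:U} and~\ref{prop:A} therefore give $\tn{\hat U}_M+\|\hat A\|_{X^{M+1}}\le C_0$.

For odd $M$ we must also bound $\pa_t^{-1}\hat U$. Lemma~\ref{lem:high}(b) gives $\bfa\hat U+Q\pa_t^2\hat U=\Psi$, with $\|\Psi\|_{L^\infty\calZ^N}\le C(C_1)$. Thus
\[
\hat U=\bfa(0)^{-1}\big(\Psi-Q\pa_t^2\hat U\big)+\bfa(0)^{-1}\big(\bfa(0)-\bfa(t)\big)\hat U.
\]
Let $\|v\|_*=\|v\|_{L^\infty H^N}+\|\pa_t^{-1}v\|_{L^\infty H^{N+1}}$. By \eqref{eq:int} and Lemma~\ref{lem:ell}(a), the operator in the last term has norm at most $TC(C_1)$, both on $L^\infty H^N$ and for $\|\cdot\|_*$. We have $\pa_t\hat U\in L^\infty H^N$ and $\pa_t^2\hat U\in L^\infty H^{N-1}$. So, again by \eqref{eq:int}, $\pa_t^{-1}$ of the first term is bounded in $L^\infty H^{N+1}$ by $C_0+TC(C_1)$. The same bound holds for the first term itself in $L^\infty H^N$, by the displayed identity. The Neumann series now gives $\|\hat U\|_*\le C_0$.

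We fix $C_1$ larger than these constants $C_0$. Then $\calK$ is mapped into itself for small $T$.

\smallskip
{\bf Step 3:} We show that the map is a contraction. Let $(U,A)$ and $(\tilde U,\tilde A)$ in $\calK$ have distance $\delta$. Let $\tilde L,\tilde\ell,\tilde\calB,\tilde\calF$ be formed from the second pair, and let $(v,z)$ be its image. By \eqref{eq:R1}, $\|\theta-\tilde\theta\|_{X^3}\le C(C_1)\delta$. The differences have zero data and solve
\[
L(\hat U-v)=\ell-\tilde\ell-(L-\tilde L)v,\qquad(\calB\pa_t\mp\ii\curl)(\hat A-z)=\calF-\tilde\calF-(\calB-\tilde\calB)\dot z .
\]
Use \eqref{eq:ibp} and $Q-\tilde Q=(1-\tilde\zeta/\zeta)Q+\tilde\zeta(Q_0-\tilde Q_0)$. They show that the first right-hand side has the form of $\ell$ in \eqref{eq:L}, with coefficients which vanish to order $2$ and satisfy $\|(F,f)\|_{X^3}+\tn G_1\le C(C_1)\delta$. The second right-hand side is at most $C(C_1)\delta$ in $X^3$. By Lemma~\ref{lem:trace} and the two propositions with $m=2$, the images have distance at most $T^{1/2}C(C_1)\delta$.

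For small $T$ we obtain a fixed point. It solves \eqref{eq:R1}, \eqref{eq:R2} and \eqref{eq:R3}, and $\sigma=1$ on $\pa\Omega$. The fields $\Theta,\theta,A$ are $C^3$ up to $\pa\Omega$ from each side. The pullbacks of $A$ to $\pa\Omega$ from the two sides agree, because $\curl A\in L^2(\bbR^3)$. By \eqref{eq:R1} and the data, so do those of $\theta$.

\smallskip
{\bf Step 4:} We show that the fixed point solves \eqref{eq:geom} and \eqref{eq:fluid}. By \eqref{eq:R2}, $W$ is the real part of a sum of tensor products of two self-dual two-forms. As endomorphisms of $\bbC^4$, the self-dual two-forms have a basis which multiplies like the Pauli matrices. So the composition of two of them is a self-dual two-form plus a scalar. Hence there are a two-form $\beta$ and functions $\varphi,\varphi'$ such that
\[
\Ric(W)=\beta+\varphi\eta,\qquad\Ric(W^*)=*\beta+\varphi'\eta .
\]
We must prove that $\mathfrak z=(\chi_\Omega\omega,\chi_\Omega\psi,\beta,\varphi,\varphi',\tau)$ vanishes. It does so at $t=0$.

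Since $P$ is an algebraic curvature tensor, $\Ric(P^*)=0$, and $\Ric({}^*P^*)$ is its Einstein tensor $T$ up to sign. Also ${}^*W^*=-W$. Therefore
\begin{equation}\label{eq:contr}
\Ric(R^*)=*\beta+\varphi'\eta,\qquad-\Ric({}^*R^*)=\beta+\varphi\eta\pm\chi_\Omega T .
\end{equation}
The three-form $R\wedge\theta$ is a constant multiple of the dual of $\Ric(R^*)$, so it is $O(|\mathfrak z|)$. Contracting $d\tau+A\wedge\tau=R\wedge\theta$ with $\pa_t$ gives
\[
\dot\tau=O(|\mathfrak z|).
\]
The Bianchi identity for the connection $A$ reads $\nabla^LR^*_{IJKL}=O(|\tau|)$ on each side, and the same then holds for ${}^*R^*$. Moreover $\nabla^IT_{IJ}=\psi\Theta_J+\Theta^I\omega_{IJ}$. So \eqref{eq:contr} gives
\[
D^I\beta_{IJ}+D_J\varphi=O(|\mathfrak z|),\qquad D^I(*\beta)_{IJ}+D_J\varphi'=O(|\mathfrak z|).
\]
On $\pa\Omega$, the normal $n$, the measure $d\mu$, and $n^LR^*_{IJKL}$ are determined by the pullbacks of $\theta$ and $A$, so they do not jump. Also $n^IT_{IJ}=0$ there, because $\sigma=1$. By \eqref{eq:contr}, $\iota_n\beta+\varphi n$ and $\iota_n{*\beta}+\varphi'n$ do not jump. Hence neither do $\beta,\varphi,\varphi'$, and the current $\calJ_{\mathrm{grav}}$ which Lemma~\ref{lem:Maxwell} associates with them has no net flux through $\pa\Omega$.

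We turn to the fluid. Integrate \eqref{eq:R3} by parts. As $h\sfJ$ is invertible, this gives the first of the equations
\[
D^I\omega_{IJ}+D_J\psi=O(|\mathfrak z|),\qquad D^I(*\omega)_{IJ}=O(|\mathfrak z|)\qquad\text{in }\Omega.
\]
The second follows from $d(\nabla\Theta_J\wedge\theta^J)=\Theta^KR_{JK}\wedge\theta^J-\nabla\Theta_J\wedge\tau^J$. On $\pa\Omega$, \eqref{eq:R3} gives $\omega(n,hy)+\psi\,n\cdot hy+\frakb\cdot y=0$ for all $y\perp u$. Take $y=n$ and $y=\Pi E$. By \eqref{eq:hy} and \eqref{eq:b},
\[
\psi=-E\cdot n,\qquad\omega(n,E)=-\frac1{4\alpha}\pa_t|\Pi E|^2 .
\]
So the current $\calJ_{\mathrm{fl}}$ associated with $(\omega,\psi,0)$ has outward flux
\[
n\cdot\calJ_{\mathrm{fl}}=-\omega(n,E)-\psi\,E\cdot n=\frac1{4\alpha}\pa_t|\Pi E|^2+\psi^2 .
\]
By Lemma~\ref{lem:Maxwell} and the divergence theorem, the energy
\[
\mathscr E=\int_{\Omega_0}dt(\calJ_{\mathrm{fl}})\sqrt{|g|}+\frac14\int_{\pa\Omega_0}\zeta|\Pi E|^2+\int_{\bbR^3}\big(dt(\calJ_{\mathrm{grav}})\sqrt{|g|}+|\tau|^2\big)
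\]
satisfies $\dot{\mathscr E}\lesssim\mathscr E$. Since $\mathscr E(0)=0$, we conclude that $\mathfrak z=0$. This proves \eqref{eq:geom} and \eqref{eq:fluid}, and hence \eqref{eq:EE}.

\smallskip
{\bf Step 5:} We verify \eqref{eq:reg} and \eqref{eq:surf}. The conditions on $\Theta$, $e_I$ and $\Gamma$ hold in $\calK$. By the proof of Lemma~\ref{lem:formA}, $R$ is an algebraic function of $(\Theta,\theta,\dot A)$ on each side, linear in $\dot A$ in the exterior. So $R\in Y^{M-1}$ by Proposition~\ref{prop:A}, which implies the conditions on $R$. Condition \eqref{eq:surf} follows from \eqref{eq:btop}, since $\frakb=0$ and $\pa_t^MU\in\calE$.

It remains to gain one time derivative for $\sigma$. Let $s=\frac23(\sigma^3-1)\in Y^M$, so that $\dot s=V\sigma^2$ and $\nabla s=\sigma\nabla\sigma^2$. We use Section~\ref{sec:linear} for the scalar Dirichlet problem, with $\bbV=\{0\}$ and $L=-\sqrt{|g|}\,\Box$. Equation \eqref{eq:Vsigma} becomes
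\[
L\dot s=b^{\mu J}\pa_\mu(D_Js)+\calN,\qquad b,\ \calN\in X^M .
\]
Thus $w=\pa_t^{M-1}s$, for which $\dot w\in\calE$, solves \eqref{eq:mem} with $L'=(M-1)\dot L-b^{\mu J}\pa_\mu D_J$. Here $\dot\Phi$ is a linear combination of
\[
\pa_t^M\calN,\qquad L^{(j)}\pa_t^{M-j}\dot s\quad(j\ge2),\qquad\pa_t^ib\ \pa\big(\pa_t^je\ \pa\pa_t^ks\big)\quad(i+j+k=M,\ k<M).
\]
The first is in $L^\infty L^2$, and the second is in $\calS$ by Lemma~\ref{lem:high}(a). In the third, the expression in parentheses is in $X^{\max(i,1)}$. If $i\ge2$, the whole term is in $L^\infty L^2$ by \eqref{eq:prod}. If $i\le1$, it is in $\calS$ because $\pa_t^ib$ is Lipschitz. The conditions on the data in Lemma~\ref{lem:energy}(b) are $\pa_t^{M+1}s(0)\in H^1_0$ and $\pa_t^{M+2}s(0)\in L^2$, which follow from \eqref{eq:reg}. So $\pa_t^M\dot s\in\calE$. Since $L\dot s\in X^{M-2}$ and $\dot s\in Y^{M-1}$, Lemmas~\ref{lem:high}(b) and~\ref{lem:ell}(a) give $\dot s\in Y^M$. Hence $\pa_t\sigma^2=\dot s/\sigma\in Y^M$. The $H^1_0$ conditions hold because $\sigma=1$ on $\pa\Omega$.

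All the quantities in \eqref{eq:reg} and \eqref{eq:surf} are weakly continuous in $t$; for the highest time derivatives this follows from their equations. So the bounds hold at every time.

\smallskip
{\bf Step 6:} We prove uniqueness. Any solution in the class \eqref{eq:reg} solves the reduced equations as long as $\alpha>0$. From $\dot\Theta=-D\sigma$ and \eqref{eq:reg} we get $U\in X^{M+2}$, so $\tn U_M<\infty$ by Lemma~\ref{lem:trace}. Its coframe is in $X^{M+1}$ by assumption. Step~3 therefore applies to any two solutions with the same data, and shows that they agree for a short time. That step uses only these bounds, the positivity conditions, and the agreement of initial time derivatives. So it can be restarted at the end of any interval of agreement, and the two solutions agree on $[0,T]$.
\end{proof}

\begin{remark}\label{rem:nec}
Condition \eqref{eq:surf} is necessary. Consider any solution in the class \eqref{eq:reg} whose data satisfy \eqref{eq:Taylor}. Lemma~\ref{lem:trace}, applied to $\pa_x\Theta\in X^M$, shows that \eqref{eq:surf} holds at almost every time. Choose such a time $t_1$, small enough for Lemma~\ref{lem:formU} to apply on $[0,t_1]$. Reverse time by $(t,e_0,V)\mapsto(t_1-t,-e_0,-V)$, which preserves \eqref{eq:geom} and \eqref{eq:fluid}. As in Step~6, $\tn U_M<\infty$, so Proposition~\ref{prop:U} applies with the coefficients formed from the solution itself. It gives $\pa_t^MU\in\calE$. By \eqref{eq:btop} and weak continuity, \eqref{eq:surf} then holds on all of $[0,t_1]$, and in particular at $t=0$.
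\end{remark}

\end{document}
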